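\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quest*}{Question}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{org}{Organization of the article}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Har}{\mathcal H}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mft}{\mathfrak t}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

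\begin{document}

\title[Basic Hodge numbers of transversely K\"ahler foliations]{Rigidity and non-rigidity of basic Hodge numbers of transversely K\"ahler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian manifolds, transversely K\"ahler foliations, basic Dolbeault cohomology, deformations, equivariant cohomology}
\subjclass[2020]{53C12, 53C25, 55N25, 58A14}

\begin{abstract}
Goertsches, Nozawa and T\"oben showed that the basic Hodge numbers of a compact Sasakian manifold are invariant under deformations of type~I, and Ra\'zny extended this to all deformations of Sasakian structures. The corresponding question for homologically orientable transversely K\"ahler foliations remained open. We show that the answer depends on the dimension of the leaves. For one-dimensional leaves the basic Hodge numbers are constant in every smooth family. For leaves of any dimension at least two, and in any positive complex codimension, they can jump; the smallest example is a closed $4$-manifold. We also prove rigidity, for leaves of arbitrary dimension, on manifolds with finite fundamental group and for families of locally free isometric $\RR^r$-actions.
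\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A homologically orientable transversely K\"ahler foliation $\F$ on a closed manifold $M$ has a basic Hodge decomposition, by a theorem of El Kacimi-Alaoui~\cite{EK}. It is natural to ask whether its basic Hodge numbers $h^{p,q}(M,\F)$ are deformation invariants, as they are for K\"ahler manifolds. The classical proof combines upper semi-continuity with the topological invariance of the Betti numbers. It breaks down when the foliation moves: the complex of basic forms changes discontinuously, and the basic Betti numbers of a family of Riemannian foliations need not be constant~\cite{No2}.

The first results concern Sasakian manifolds, whose basic Betti numbers are determined by $M$~\cite[Theorem~7.4.14]{BG}. Goertsches, Nozawa and T\"oben~\cite{GNT} proved that their basic Hodge numbers depend only on the CR structure, or equivalently are invariant under deformations of type~I. Ra\'zny proved invariance in all smooth families of Sasakian structures~\cite{Ra1}, and later in families of $\mathcal S$- and $\mathcal C$-structures~\cite{Ra2}. In these cases too, the basic Betti numbers can be read off from $H^\bullet(M)$. Ra\'zny also proved invariance when the foliation is fixed and only the transverse structure varies~\cite{Ra1}. Caramello and T\"oben~\cite{CT} proved the constancy of the basic Betti numbers of equivariantly formal Killing foliations under a special class of deformations, which they call regular.

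Whether the basic Hodge numbers of a transversely K\"ahler foliation can change at all was left open in~\cite[Section~1.2]{GNT}. The problem is stated for homologically orientable foliations in~\cite[Question~1.2]{Ra1} and again in~\cite[Question~6.38]{RZ}. Boyer, Huang and T{\o}nnesen-Friedman~\cite[Section~3]{BHT} raised it for isometric transversely K\"ahler flows, and treated $p+q=2$ along the Kuranishi family. In this article we answer both the general question and the question for flows.

\subsection{Rigidity of the basic Hodge numbers}\label{sec:introrig}
\subsubsection{A rigidity theorem}
Our first result is the following.

\begin{thm*}
The basic Hodge numbers are constant in a smooth family of transversely K\"ahler foliations on a closed manifold $M$ in each of the following cases:
\begin{enumerate}
\item[(a)] the foliations are one-dimensional and homologically orientable;
\item[(b)] the fundamental group of $M$ is finite;
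\item[(c)] the foliations are defined by locally free $\RR^r$-actions which are isometric for a smooth family of metrics on $M$.
\end{enumerate}
In these cases the basic Hodge decomposition depends smoothly on the parameter.
\end{thm*}

Case (a) contains the rigidity theorems of~\cite{GNT,Ra1} for Sasakian manifolds, and (c) contains those of~\cite{Ra2} for $\mathcal S$- and $\mathcal C$-manifolds. In (a) we do not assume that the flows are isometric for a continuous family of metrics. In (b) nothing is assumed about the leaves.

We do not try to compute the basic Betti numbers from $H^\bullet(M)$. Instead we show that the basic complexes of nearby foliations arise, up to quasi-isomorphism, from one fixed differential graded algebra by adjoining the same number of generators of degree one. The hard Lefschetz theorem then forces their Poincar\'e polynomials to agree. In case (b), the fixed algebra comes from a limit of the leaf closures in the transverse frame bundle.

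\subsubsection{A corollary for Sasakian manifolds}
Nozawa proved that tautness, which for our foliations is equivalent to homological orientability, is invariant in smooth families of Riemannian flows~\cite{No1,No2}. So in (a) it is enough that one member of the family is homologically orientable. In particular we get:

\begin{cor*}
The basic Hodge numbers of a compact Sasakian manifold are invariant under all smooth deformations of its characteristic foliation through transversely K\"ahler flows.
\end{cor*}

Such deformations can leave the class of Sasakian flows, as shown in~\cite{No3,BHT}.

\subsection{Non-rigidity in higher dimensions}\label{sec:intrononrig}
The restriction on the dimension in (a) is sharp, and the general question has a negative answer.

\begin{thm*}
For all $d\geq2$ and $n\geq1$ there is a closed manifold $M$ with a smooth family $\{\F_s\}_{0\le s\le1}$ of homologically orientable transversely K\"ahler foliations of dimension $d$ and complex codimension $n$ such that
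\[
h^{1,0}(M,\F_0)=1\;,\qquad h^{1,0}(M,\F_s)=0\quad\text{for }s>0\;.
\]
\end{thm*}

For $d=2$ and $n=1$, the foliation $\F_0$ is a bundle of surfaces of genus three over an elliptic curve, and all $\F_s$ are transversely flat.

The foliations in the rigidity theorem are Killing foliations after passing to a finite cover, whereas the $\F_s$ with $s>0$ in our examples are not Killing. We have not been able to decide the following.

\begin{quest*}
Are the basic Hodge numbers constant in every smooth family of transversely K\"ahler Killing foliations on a closed manifold?
\end{quest*}

\begin{org}
Section~\ref{sec:prelim} fixes notation and recalls known results. In Section~\ref{sec:inv} we reduce the theorem of Section~\ref{sec:introrig} to a statement on basic Betti numbers. Section~\ref{sec:koszul} contains the algebraic part of its proof, which is applied to cases (a) and (c) in Section~\ref{sec:flows} and to case (b) in Section~\ref{sec:sc}. The theorem of Section~\ref{sec:intrononrig} is proved in Section~\ref{sec:ex}.
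\end{org}

\section{Basic cohomology of transversely K\"ahler foliations}\label{sec:prelim}

\subsection{Families of foliations}
Throughout, $M$ is a closed connected manifold. Differential forms are real unless a bidegree is involved. For a foliation $\F$, let $\nu^*\F\subset T^*M$ be the annihilator of $T\F$. Sections of $\bigwedge\nu^*\F$ are called \emph{horizontal}, and $\alpha$ is \emph{basic} if $\alpha$ and $d\alpha$ are horizontal. We write $\Omega(M,\F)$ for the algebra of basic forms, $H^j(M,\F)$ for its cohomology and $b^j(M,\F)$ for the basic Betti numbers. If $\F$ is transversely holomorphic, then $h^{p,q}(M,\F)$ is the dimension of the $\overline\partial$-cohomology $H^{p,q}(M,\F)$ of basic forms.

We regard a transverse metric $g$ as a symmetric tensor on $M$ with kernel $T\F$, and a transverse K\"ahler form $\omega$ as a closed basic $2$-form. As usual, the transverse structure is part of the data of a family: a family $\{\F_s\}_{0\le s\le1}$ of transversely K\"ahler foliations is \emph{smooth} if $T\F_s$, $g_s$ and $\omega_s$ are smooth on $M\times[0,1]$. For a sequence we write $\F_i\to\F_0$ if these data converge in the $C^\infty$ topology as $i\to\infty$. The same notation is used for transversely oriented Riemannian foliations.

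\subsection{Transverse Hodge theory}
Let $\F$ be a transversely oriented Riemannian foliation of codimension $c$. It is \emph{homologically orientable} if $H^c(M,\F)\neq0$. With $\star$ the transverse Hodge star operator on horizontal forms, put
\[
\Har^j(M,\F)=\{\alpha\in\Omega^j(M,\F)\mid d\alpha=0,\ d\star\alpha=0\}\;.
\]
In the transversely K\"ahler case, $\Har^{p,q}(M,\F)$ is the space of complex forms of bidegree $(p,q)$ satisfying the same equations.

\begin{defn}
A \emph{Lefschetz algebra} is a finite-dimensional graded commutative algebra $H=H^0\oplus\dots\oplus H^{2n}$ with $H^0=\RR$ which satisfies Poincar\'e duality and contains a class $\omega\in H^2$ such that $\omega^j\colon H^{n-j}\to H^{n+j}$ is bijective for all $j\ge 0$.
\end{defn}

\begin{thm}[{\cite{EH}, \cite[Section~3.4]{EK}}]\label{thm:hodge}
If $\F$ is homologically orientable, then the natural map $\Har^j(M,\F)\to H^j(M,\F)$ is bijective. If $\F$ is moreover transversely K\"ahler, then
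\[
\Har^j(M,\F)\otimes\CC=\bigoplus_{p+q=j}\Har^{p,q}(M,\F)\;,\qquad \Har^{p,q}(M,\F)\cong H^{p,q}(M,\F)\;,
\]
the number $b^1(M,\F)$ is even, and $H^\bullet(M,\F)$ is a Lefschetz algebra with respect to the transverse K\"ahler class.
\end{thm}

\subsection{The Cartan model}\label{sec:cartan}
Let $K$ be a compact connected Lie group with Lie algebra $\mfk$. A differential graded algebra $A$ with a compatible $K$-action and contractions $\iota_X$, $X\in\mfk$, has a Cartan complex $(S(\mfk^*)\otimes A)^K$. We denote it by $\Omega_K(W)$ if $A=\Omega(W)$ for a $K$-manifold $W$. We use two standard facts~\cite{GS}. First, a quasi-isomorphism of such algebras induces a quasi-isomorphism of Cartan complexes. Second, if $A$ contains a connection, then the subalgebra of invariant elements killed by all $\iota_X$ is included quasi-isomorphically in the Cartan complex. This is Cartan's theorem. It holds equally for an abelian Lie algebra whose Lie derivatives on $A$ vanish.

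\section{Invariance of basic Hodge numbers}\label{sec:inv}

\subsection{The statement of the main result}

\begin{thm}\label{thm:main}
Let $\{\F_s\}_{0\le s\le1}$ be a smooth family of transversely K\"ahler foliations on $M$. Assume one of the following:
\begin{enumerate}
\item[(a)] each $\F_s$ is one-dimensional and homologically orientable;
\item[(b)] $\pi_1(M)$ is finite;
\item[(c)] there is a smooth family of Riemannian metrics $\bar g_s$ on $M$ such that $\F_s$ is the orbit foliation of a locally free $\bar g_s$-isometric action of $\RR^r$.
\end{enumerate}
Then $h^{p,q}(M,\F_s)$ is independent of $s$, and the spaces $\Har^{p,q}(M,\F_s)$ form a smooth vector bundle over $[0,1]$.
\end{thm}

We will deduce this from the next proposition, whose proof occupies Sections~\ref{sec:koszul} to~\ref{sec:sc}.

\begin{prop}\label{prop:betti}
Let $\F_i\to\F_0$ be transversely K\"ahler foliations on $M$. Assume one of the following:
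\begin{enumerate}
\item[(a)] each $\F_i$, $i\geq0$, is one-dimensional, orientable and homologically orientable;
\item[(b)] $M$ is simply connected;
\item[(c)] there are Riemannian metrics $\bar g_i\to\bar g_0$ on $M$ such that each $\F_i$, $i\ge0$, is the orbit foliation of a locally free $\bar g_i$-isometric action of $\RR^r$.
\end{enumerate}
Then all $\F_i$ are homologically orientable and, after passing to a subsequence, $b^j(M,\F_i)=b^j(M,\F_0)$ for all $i$ and $j$.
\end{prop}

\subsection{Upper semi-continuity}
As in~\cite{GNT,Ra1}, we work with horizontal forms in order to use elliptic theory on $M$. A first order operator lets us avoid any assumption on the leaves. All $L^2$-norms refer to a fixed metric on $M$.

\begin{lemma}\label{lem:usc}
Let $\F_i\to\F_0$ be transversely oriented Riemannian foliations. Then every $L^2$-bounded sequence $\alpha_i\in\Har^j(M,\F_i)$ has a subsequence converging in $C^\infty$ to an element of $\Har^j(M,\F_0)$. Hence, after passing to a subsequence, there are orthonormal bases of $\Har^j(M,\F_i)$ which converge to an orthonormal system in $\Har^j(M,\F_0)$. In the transversely K\"ahler case the same holds for $\Har^{p,q}$.
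\end{lemma}

\begin{proof}
On horizontal $j$-forms of $\F_i$ define $D_i\alpha=(d\alpha,d\star_i\alpha)$, where $d$ is the exterior derivative of $M$. Closed horizontal forms are basic, so $\ker D_i=\Har^j(M,\F_i)$.

The symbol of $D_i$ at a covector $\zeta\neq0$ sends $\alpha$ to $(\zeta\wedge\alpha,\zeta\wedge\star_i\alpha)$. It is injective. Indeed, if $\zeta\notin\nu^*\F_i$, then already $\zeta\wedge\alpha=0$ implies $\alpha=0$. If $\zeta\in\nu^*\F_i$, it is the symbol of the Hodge--de Rham operator of a transversal. So for every $l$ we have an estimate in Sobolev norms
\[
\|\alpha\|_{l+1}\leq C_l\,(\|D_0\alpha\|_l+\|\alpha\|_0)\;.
\]
Identify $\nu^*\F_i$ with $\nu^*\F_0$ by orthogonal projection. The coefficients of $D_i$ converge to those of $D_0$, so the estimate holds for $D_i$, with constant $2C_l$, for large $i$. Rellich's lemma gives the first assertion. It also shows that $\dim\Har^j(M,\F_i)$ is bounded, and the second assertion follows. Limits of $(p,q)$-forms have bidegree $(p,q)$.
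\end{proof}

In particular, the basic Hodge numbers are upper semi-continuous in every smooth family of homologically orientable transversely K\"ahler foliations.

\subsection{Reduction to the basic Betti numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:betti}]
Choose a finite connected normal covering $\widetilde M\to M$ with group $\Gamma$ as follows. In case (a) it orients the mutually isomorphic line bundles $T\F_s$, in case (b) it is the universal covering, and in case (c) it is trivial. Let $\widetilde\F_s$ be the lifted foliations. Averaging over $\Gamma$ shows that pull-back is injective on basic cohomology, so the $\widetilde\F_s$ are homologically orientable in case (a). In the other cases they are so by Proposition~\ref{prop:betti}. Thus the top power of $\omega_s$ is nonzero in the basic cohomology of $\widetilde\F_s$, and therefore also in that of $\F_s$. So Theorem~\ref{thm:hodge} applies on $M$ and on $\widetilde M$.

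Suppose that $s_i\to s_0$ and $h^{p,q}(M,\F_{s_i})\neq h^{p,q}(M,\F_{s_0})$ for all $i\ge1$. By Lemma~\ref{lem:usc} we may assume that $h^{p,q}(M,\F_{s_i})<h^{p,q}(M,\F_{s_0})$. Pass to a subsequence as in Proposition~\ref{prop:betti} and Lemma~\ref{lem:usc} on $\widetilde M$, for all bidegrees at once. The basic Betti numbers of $\widetilde\F_{s_i}$ and $\widetilde\F_{s_0}$ agree, so the limiting orthonormal systems are bases. Hence every element of $\Har^{p,q}(\widetilde M,\widetilde\F_{s_0})$ is a limit of elements of $\Har^{p,q}(\widetilde M,\widetilde\F_{s_i})$. Averaging over $\Gamma$, we get the same statement on $M$. This gives $h^{p,q}(M,\F_{s_i})\geq h^{p,q}(M,\F_{s_0})$ for large $i$, a contradiction. So $h^{p,q}(M,\F_s)$ is locally constant, and hence constant.

Finally, restrict the operator $D_s$ of Lemma~\ref{lem:usc} to horizontal $(p,q)$-forms. Then $D_s^*D_s$ is a smooth family of self-adjoint strongly elliptic operators with kernels $\Har^{p,q}(M,\F_s)$. These have constant dimension, so they vary smoothly by~\cite{KS}.
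\end{proof}

\section{Koszul extensions and the hard Lefschetz property}\label{sec:koszul}

Let $B$ be a non-negatively graded commutative differential graded algebra over $\RR$. Assume that $H^0(B)=\RR$ and that each $H^j(B)$ is finite-dimensional. Put $P_t(B)=\sum_j\dim H^j(B)\,t^j$.

\begin{defn}
A \emph{Koszul extension of $B$ of rank $k$} is a differential graded algebra $A=B\otimes\bigwedge(y_1,\dots,y_k)$, where $\deg y_j=1$ and $dy_j=e_j$ is a cocycle in $B^2$.
\end{defn}

\begin{prop}\label{prop:koszul}
Let $A$ and $A'$ be Koszul extensions of $B$ of the same rank. If $H(A)$ and $H(A')$ are Lefschetz algebras, then $P_t(A)=P_t(A')$.
\end{prop}

The proof uses the following well-known argument of Blanchard~\cite{Bl}. For the related equivariant formality of Hamiltonian actions on foliations, see~\cite{LY}.

\begin{lemma}\label{lem:blanchard}
Let $D$ be a derivation of negative odd degree of a Lefschetz algebra $H$. If $D(H^1)=0$, then $D=0$.
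\end{lemma}

\begin{proof}
First we show $D\omega=0$. This is clear unless $D$ has degree $-1$. In that case $0=D(a\omega^n)=-n\,a\,(D\omega)\,\omega^{n-1}$ for all $a\in H^1$, and the pairing $(a,b)\mapsto ab\,\omega^{n-1}$ on $H^1$ is nondegenerate.

Now let $a\in H^{n-j}$ be primitive, so that $\omega^{j+1}a=0$. Then $\omega^{j+1}Da=0$. Since $\omega^{j+1}$ is injective in degrees at most $n-j-1$, we get $Da=0$. The primitive classes and $\omega$ generate $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:koszul}]
Let $k$ be the rank, and let $\rho$ be the dimension of the span of $[e_1],\dots,[e_k]$ in $H^2(B)$. We claim that
\begin{equation}\label{eq:poincare}
P_t(A)=(1+t)^k(1-t)^\rho\,P_t(B)\;.
\end{equation}
After changing the generators linearly and subtracting elements of $B^1$ from them, we may assume that $[e_1],\dots,[e_\rho]$ are independent and $e_j=0$ for $j>\rho$. Replacing $B$ by $B\otimes\bigwedge(y_{\rho+1},\dots,y_k)$ multiplies $P_t(B)$ by $(1+t)^{k-\rho}$. So it suffices to prove \eqref{eq:poincare} for $\rho=k$.

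In this case every cocycle in $A^1$ lies in $B^1$. Indeed, if $b+\sum c_jy_j$ is closed, then the $c_j\in B^0$ are closed, hence constant, and $\sum c_j[e_j]=0$.

Consider $C=A\otimes\RR[u_1,\dots,u_k]$, where $\deg u_j=2$, with the differential which extends that of $B$ by $du_j=0$ and $dy_j=e_j-u_j$. It is freely generated over $B$ by the $y_j$ and the $dy_j$, so $H(C)=H(B)$. The powers of the ideal $(u_1,\dots,u_k)$ filter $C$, finitely in each degree. We obtain a convergent multiplicative spectral sequence with
\[
E_1=H(A)\otimes\RR[u_1,\dots,u_k]\;.
\]
Suppose that its differentials $d_1,\dots,d_{l-1}$ vanish. Then $d_l$ kills the $u_j$, and on $H(A)$ it has the form $\sum_{|I|=l}D_I(\cdot)\,u^I$, where the $D_I$ are derivations of $H(A)$ of degree $1-2l$. They vanish on $H^1(A)$, because these classes are represented by cocycles of $B\subset C$. By Lemma~\ref{lem:blanchard}, $d_l=0$. So the spectral sequence collapses and $P_t(B)=P_t(A)/(1-t^2)^k$. This proves \eqref{eq:poincare}.

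Applying \eqref{eq:poincare} to $A$ and $A'$, we get $(1-t)^{\rho'}P_t(A)=(1-t)^{\rho}P_t(A')$. Both $P_t(A)$ and $P_t(A')$ are polynomials which are positive at $t=1$. Hence $\rho=\rho'$ and $P_t(A)=P_t(A')$.
\end{proof}

\section{Isometric actions and flows}\label{sec:flows}

\subsection{Isometric actions}

\begin{lemma}\label{lem:torus}
Let a torus $T$ act on $M$, and let $\mfh\subset\mft$ be a subalgebra which acts locally freely, with orbit foliation $\F$. Then $H^\bullet(M,\F)$ is isomorphic, as an algebra, to the cohomology of a Koszul extension of $\Omega_T(M)$ of rank $\dim\mft-\dim\mfh$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k\in\mft^*\subset\Omega^2_T(M)$ be a basis of the annihilator of $\mfh$, and let $A$ be the corresponding Koszul extension. The algebra $\Omega_T(M)=S(\mft^*)\otimes\Omega(M)^T$ is a free module over $\RR[e_1,\dots,e_k]$. Therefore the projection $A\to S(\mfh^*)\otimes\Omega(M)^T$ is a quasi-isomorphism. Its target is the Cartan complex of $\Omega(M)^T$ for $\mfh$. A $T$-invariant metric gives a $T$-invariant connection for $\mfh$, so by Cartan's theorem the target is quasi-isomorphic to $\Omega(M,\F)^T$. The connected group $T$ preserves $\F$ and acts trivially on basic cohomology. By averaging, $\Omega(M,\F)^T\subset\Omega(M,\F)$ is a quasi-isomorphism.
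\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:betti} in case (c)]
Let $2n$ be the codimension. The closure of the $i$-th action in $\Isom(M,\bar g_i)$ is a torus. An invariant connection $(\chi^1,\dots,\chi^r)$ has basic differential, and $\chi^1\wedge\dots\wedge\chi^r\wedge\omega_i^n$ is a volume form. If $\omega_i^n=d\beta$ with $\beta$ basic, this volume form is exact, because the basic $(2n+1)$-forms $d\chi^j\wedge\beta$ vanish. This is impossible, so $\F_i$ is homologically orientable.

By a theorem of Ebin~\cite[Theorem~8.1]{Eb}, the isometry group of any metric sufficiently close to $\bar g_0$ is conjugate, by a diffeomorphism of $M$, to a subgroup of $\Isom(M,\bar g_0)$. Let $T$ be a maximal torus of $\Isom(M,\bar g_0)$. Every torus in this group is conjugate into $T$. So for $i=0$ and for all large $i$, the foliation $\F_i$ is diffeomorphic to the orbit foliation of an $r$-dimensional subalgebra of $\mft$ acting locally freely. Now Lemma~\ref{lem:torus}, Theorem~\ref{thm:hodge} and Proposition~\ref{prop:koszul} give the equality of the basic Betti numbers.
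\end{proof}

\subsection{Flows}
Let $\F$ be an orientable one-dimensional Riemannian foliation with transverse metric $g$. We call a $1$-form $\chi$ \emph{characteristic} if it vanishes nowhere on $T\F$ and $d\chi$ is basic. In that case the section $\xi$ of $T\F$ with $\chi(\xi)=1$ is a Killing field of $\chi\otimes\chi+g$.

If $\F$ is transversely oriented and homologically orientable, then a characteristic form exists by Molino and Sergiescu~\cite[Th\'eor\`eme~A]{MS}. The Gysin sequence~\cite{Sa} begins with
\begin{equation}\label{eq:gysin}
0\to H^1(M,\F)\to H^1(M)\to\RR\xrightarrow{\ [d\chi]\ }H^2(M,\F)\to H^2(M)\;.
\end{equation}
If $\F$ is also transversely K\"ahler, then $b^1(M,\F)$ is even. It follows that the basic class $[d\chi]$ vanishes if and only if $b^1(M)$ is odd. This condition does not depend on $\F$, which is the key to the next proof.

\begin{proof}[Proof of Proposition~\ref{prop:betti} in case (a)]
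It suffices to find, along a subsequence, characteristic forms $\chi_i$ of $\F_i$ converging to a characteristic form $\chi_0$ of $\F_0$. Then case (c) applies to $\bar g_i=\chi_i\otimes\chi_i+g_i$. Start with any characteristic form $\chi_0$ of $\F_0$.

Suppose that $b^1(M)$ is odd. After subtracting a basic form, we may assume that $\chi_0$ is closed. Then $\chi_i=\chi_0$ is characteristic for $\F_i$ for large $i$.

Suppose that $b^1(M)$ is even. By \eqref{eq:gysin}, the kernel of $H^2(M,\F_i)\to H^2(M)$ is a line. Let $\epsilon_i\in\Har^2(M,\F_i)$ be a form of norm one whose class spans it. By Lemma~\ref{lem:usc}, a subsequence converges to a nonzero $\epsilon_0\in\Har^2(M,\F_0)$. As a limit of exact forms, $\epsilon_0$ is exact on $M$. By Theorem~\ref{thm:hodge} and \eqref{eq:gysin}, its basic class is a nonzero multiple of $[d\chi_0]$. After rescaling $\chi_0$ and adding a basic form, we have $d\chi_0=\epsilon_0$. The exact forms $\epsilon_i-\epsilon_0$ tend to zero, so Hodge theory on $M$ gives $\beta_i\to0$ with $d\beta_i=\epsilon_i-\epsilon_0$. Put $\chi_i=\chi_0+\beta_i$. Then $d\chi_i=\epsilon_i$ is basic for $\F_i$, and $\chi_i$ vanishes nowhere on $T\F_i$ for large $i$.
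\end{proof}

\section{Simply connected manifolds}\label{sec:sc}

In this section $M$ is simply connected, and $\F_i\to\F_0$ are transversely K\"ahler foliations of codimension $2n$. They are Killing foliations~\cite[Chapter~5]{Mo}, and hence homologically orientable~\cite[Th\'eor\`eme~I]{Se}. We will show that their basic cohomologies are computed by Koszul extensions of one algebra. The letter $C$ denotes constants independent of $i$.

\subsection{The transverse frame bundle}
Let $K=\SO(2n)$. Using oriented isometries between the normal bundles which converge to the identity, we identify the oriented transverse orthonormal frame bundles of all $\F_i$ with one principal $K$-bundle $Q\to M$. The tautological form and the transverse Levi-Civita connection of $\F_i$ make up a $K$-equivariant $1$-form $\theta_i$ on $Q$ with values in $\RR^m=\RR^{2n}\oplus\mfk$. We have $\theta_i\to\theta_0$. We give $\RR^m$ a $K$-invariant inner product and $Q$ a $K$-invariant metric.

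We recall the following from Molino's theory~\cite[Chapters~4 and~5]{Mo}. The form $\theta_i$ is pointwise surjective, its kernel is tangent to a $K$-invariant foliation $\G_i$, and $\theta_i$ is basic for $\G_i$. The leaf closures $L_i(x)$, $x\in Q$, of $\G_i$ are the fibers of a locally trivial fibration. Since $\F_i$ is Killing, there is an abelian Lie algebra $\mfa_i$ of transverse fields of $\G_i$ which commute with all transverse fields, such that evaluation identifies $\mfa_i$ with $T_xL_i(x)/T_x\G_i$ at every point $x$.

For $v\in\RR^m$ let $X_{i,v}$ be the vector field orthogonal to $\G_i$ with $\theta_i(X_{i,v})=v$. Its flow preserves $\G_i$. Let $\Phi_{i,v}$ be its time-one map.

\subsection{The limit of the leaf closures}
The leaf closures of $\G_i$ need not converge to those of $\G_0$. They do converge to the fibers of a fibration, as the next lemma shows. It is modeled on Fukaya's fibration theorem~\cite{Fu}.

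\begin{lemma}\label{lem:limit}
After passing to a subsequence, there are a closed connected $K$-manifold $W$ and $K$-equivariant submersions $\pi_i\colon Q\to W$, $i\geq0$, such that
\begin{enumerate}
\item $\pi_i$ is constant on the leaves of $\G_i$, and $\pi_i\to\pi_0$ in $C^\infty$;
\item the fibers of $\pi_0$ are connected, and if $x_i\to x$, then $L_i(x_i)$ converges in the Hausdorff distance to the fiber of $\pi_0$ through $x$;
\item the vector fields $X_{0,v}$ project to $W$ under $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the limit partition.} Let $\delta_i(x,y)$ be the infimum of $\int|\theta_i(\dot c)|$ over all paths $c$ from $x$ to $y$. This is a $K$-invariant pseudometric with $\delta_i\le C\dist$, and it vanishes on each leaf closure of $\G_i$. Moreover,
\begin{equation}\label{eq:dist}
\dist(y,L_i(x))\leq C\,\delta_i(x,y)\;.
\end{equation}
To see this, let $c\colon[0,1]\to Q$ be a path from $x$ to $y$, put $v(\tau)=\theta_i(\dot c(\tau))$, and let $\psi_\tau$ be the flow of the time-dependent field $X_{i,v(\tau)}$. The path $\psi_\tau^{-1}(c(\tau))$ is tangent to $\G_i$. So $\psi_1^{-1}(y)$ lies on the leaf through $x$, and its distance from $y$ is at most $C\int|v|$.

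By the Arzel\`a--Ascoli theorem, we may assume that $\delta_i$ converges uniformly to a pseudometric $\delta$. The sets $[x]=\{y\mid\delta(x,y)=0\}$, which we call classes, form a $K$-invariant partition of $Q$. If $x_i\to x$, then $L_i(x_i)\to[x]$ in the Hausdorff distance. Indeed, every limit of points of $L_i(x_i)$ lies in $[x]$, and \eqref{eq:dist} gives the converse. In particular the classes are connected, and the maps $\Phi_{0,v}=\lim\Phi_{i,v}$ permute them. Each leaf of $\G_0$ lies in a class, because $\int|\theta_i(\dot c)|\to0$ for every path $c$ tangent to $\G_0$.

\emph{Step 2: smoothing operators.} Choose vector fields $Y_u$, depending linearly on $u\in\RR^l$, which span $TQ$ at every point. Let $Y_{i,u}$ be their orthogonal projections to $T\G_i$, and put $\Psi_{i,v,u}=\exp(Y_{i,u})\circ\Phi_{i,v}$. The map $(v,u)\mapsto\Psi_{i,v,u}(x)$ is a submersion on a neighborhood of $0$ which can be chosen independent of $x$ and $i$. For a standard mollifier $\rho_\varepsilon$ with small support, define
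\[
(S_i^\varepsilon f)(x)=\int f(\Psi_{i,v,u}(x))\,\rho_\varepsilon(v,u)\,dv\,du\;.
\]
By the submersion property, $S_i^\varepsilon$ is an integral operator with a smooth kernel, and for fixed $\varepsilon$ these kernels converge in $C^\infty$ to that of $S_0^\varepsilon$. The operator $S_i^\varepsilon$ preserves the property of being constant on the leaves of $\G_i$. The operator $S_0^\varepsilon$ also preserves the property of being constant on the classes. As $\varepsilon\to0$, we have $S_0^\varepsilon f\to f$ uniformly if $f$ is continuous, and in $C^\infty$ if $f$ is smooth.

\emph{Step 3: the manifold $W$.} Let $\mathcal C$ be the algebra of smooth functions which are constant on the classes. It separates the classes, as one sees by applying $S_0^\varepsilon$ to $\delta(x,\cdot)$. The group generated by the maps $\Psi_{0,v,u}$ acts transitively on $Q$ and preserves $\mathcal C$. Hence the dimension of $\{df_x\mid f\in\mathcal C\}$ is independent of $x$. By compactness, there is a map $F$ from $Q$ to a Euclidean space, with components in $\mathcal C$, whose rank is everywhere equal to this dimension.

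Every $f\in\mathcal C$ is constant on the connected components of the fibers of $F$, so each component lies in a class. Conversely, each class is connected and lies in a fiber. So the classes are the leaves of the foliation $\ker dF$. They are compact and have trivial holonomy. By Reeb stability their space $W$ is a closed manifold, and the projection $\pi_0\colon Q\to W$ is a submersion. The $K$-action and the flows of the $X_{0,v}$ permute the classes, so they descend to $W$. This proves (2) and (3).

\emph{Step 4: the maps $\pi_i$.} Embed $W$ equivariantly in an orthogonal representation of $K$, by the Mostow--Palais theorem. Let $f_i(x)$ be the mean value of $\pi_0$ over $L_i(x)$. The map $f_i$ is continuous and constant on the leaves of $\G_i$, and $f_i\to\pi_0$ uniformly by (2). For fixed $\varepsilon$ we get $S_i^\varepsilon f_i\to S_0^\varepsilon\pi_0$ in $C^\infty$. So $S_i^{\varepsilon_i}f_i\to\pi_0$ in $C^\infty$ if $\varepsilon_i\to0$ slowly enough. Make these maps equivariant by averaging over $K$, and compose them with the nearest point projection to $W$. The resulting maps $\pi_i$ satisfy (1), and they are submersions for large $i$.
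\end{proof}

\subsection{The basic cohomology of the fibers}
Fix $w\in W$, and put $N_i=\pi_i^{-1}(w)$ and $N=N_0$. For large $i$, the fiber $N_i$ is the image of an embedding $N\to Q$, and these embeddings converge to the inclusion. We discard the finitely many other indices and use the embeddings to identify $N_i$ with $N$. The restriction of $\G_i$ to $N_i$, again denoted by $\G_i$, has codimension $k=m-\dim W$. By Lemma~\ref{lem:limit}(2), each of its leaf closures is $\varepsilon_i$-dense in $N$, for some sequence $\varepsilon_i\to0$.

The next lemma is the second place where we use that $M$ is simply connected. For the abelianness of the fundamental group of leaf closures, compare~\cite[Section~2.4]{FGLT}.

\begin{lemma}\label{lem:top}
The group $\pi_1(N)$ is abelian, and the monodromy of the fibration $\pi_i$ on $H^1(N_i)$ is trivial.
\end{lemma}

\begin{proof}
The orbit map induces a surjection from the cyclic group $\pi_1(K)$ to $\pi_1(Q)$. The kernel of $\pi_1(N)\to\pi_1(Q)$ is the image of $\pi_2(W)$, which is central. A central extension of a cyclic group is abelian.

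Since the fibers are connected, every loop in $W$ based at $w$ is homotopic to a loop $\kappa(\tau)w$, where $\kappa$ is a loop in $K$ based at the identity. The maps $\kappa(\tau)$ trivialize the fibration along this loop, with trivial monodromy.
\end{proof}

\begin{lemma}\label{lem:fiber}
For $i=0$ and for all large $i$, the algebra $H^\bullet(N_i,\G_i)$ is an exterior algebra on $k$ generators of degree one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit}(3), the $k$-dimensional subspace $\mfg=\theta_0(T_xN)$ of $\RR^m$ is independent of $x\in N$. Let $\vartheta_i$ be the $\mfg$-component of $\theta_i|_{N_i}$. Then $\vartheta_i\to\vartheta_0$. For $i=0$ and for large $i$, the components of $\vartheta_i$ are basic and form a frame of the conormal bundle of $\G_i$ in $N_i$.

\emph{Step 1: the space of leaf closures is almost flat.} Let $i$ be large. The leaf closures in $N_i$ are the fibers of a fibration $N_i\to Z_i$ over a closed manifold. The transverse metric $|\theta_i|^2$ is holonomy invariant, so it induces a quotient metric on $Z_i$. The projection $N\to Z_i$ is $C$-Lipschitz and its fibers are $\varepsilon_i$-dense. Hence $\operatorname{diam}Z_i\to0$.

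We claim that the sectional curvature of $Z_i$ is bounded independently of $i$. Let $U$ be a local leaf space of $\G_i$ in $Q$, with the metric $|\theta_i|^2$. An orthonormal basis of $\RR^m$ gives an orthonormal frame $X_1,\dots,X_m$ of $U$. Since $\theta_i$ and $\pi_i$ converge on $Q$, the structure functions of this frame, the map $\pi_i$, and their derivatives along the frame are uniformly bounded. Also, $\pi_i$ is uniformly submersive. So the curvature of $U$ and the second fundamental form of $U'=\pi_i^{-1}(w)\subset U$ are uniformly bounded, and hence so is the curvature of $U'$.

Each $V\in\mfa_i$ commutes with the $X_a$. Thus it is a Killing field, and $\nabla_{X_a}V=\nabla_VX_a$ gives $|\nabla V|\leq C|V|$ at every point. The field $V$ is tangent to $U'$, so the same estimate holds on $U'$. Every vertical vector of the Riemannian submersion $U'\to Z_i$ is the value of such a $V$. For horizontal unit fields $H$ and $H'$ we get
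\[
|\langle\nabla_HH',V\rangle|=|\langle H',\nabla_HV\rangle|\leq C|V|\;.
\]
The claim now follows from O'Neill's formula.

\emph{Step 2: the case of large $i$.} Gromov's theorem~\cite{Gr} says that a closed Riemannian manifold for which $\max|{\sec}|\cdot\operatorname{diam}^2$ is sufficiently small, in terms of the dimension, is finitely covered by a nilmanifold. So $Z_i$ is aspherical for large $i$. Its fundamental group is a quotient of $\pi_1(N)$, hence abelian. Therefore $Z_i$ is homotopy equivalent to a torus of dimension $\dim Z_i$.

The map $H^1(Z_i)\to H^1(N)$ is injective. The cup product $\bigwedge^2H^1(N)\to H^2(N)$ is injective too, because $\pi_1(N)$ is abelian and $H^2(\pi_1(N);\RR)$ injects into $H^2(N)$. It follows that $H^2(Z_i)\to H^2(N)$ is injective.

Let $V_1,\dots,V_l$ be a basis of $\mfa_i$, so that $l+\dim Z_i=k$. Using the transverse metric, choose basic $1$-forms $\sigma^1,\dots,\sigma^l$ on $N_i$ dual to the $V_j$. The $V_j$ preserve $\vartheta_i$ and annihilate basic functions, so they preserve all basic forms on $N_i$. A basic form killed by all $\iota_{V_j}$ is therefore pulled back from $Z_i$. Consequently
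\[
\Omega(N_i,\G_i)=\Omega(Z_i)\otimes\textstyle\bigwedge(\sigma^1,\dots,\sigma^l)\;,\qquad d\sigma^j\in\Omega^2(Z_i)\;.
\]
The forms $d\sigma^j$ are exact on $N$, hence exact on $Z_i$. After subtracting forms on $Z_i$ we may assume that $d\sigma^j=0$. This proves the lemma for large $i$.

\emph{Step 3: the case $i=0$.} We may assume $k>0$. Give the foliations $\G_i$ on $N$ the transverse metrics and orientations defined by $\vartheta_i$. Then $\G_i\to\G_0$. By Step~2 and Theorem~\ref{thm:hodge}, $\dim\Har^1(N,\G_i)=k$ for large $i$. Lemma~\ref{lem:usc} gives $k$ linearly independent closed $1$-forms on $N$, each of which is a limit of forms $\langle f_i,\vartheta_i\rangle$ with $\G_i$-basic maps $f_i\colon N\to\mfg$. The $f_i$ converge in $C^1$ and are constant on $\varepsilon_i$-dense sets, so their limit is constant. Thus $k$ independent constant combinations of the components of $\vartheta_0$ are closed. This means $d\vartheta_0=0$.

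So $\G_0|_N$ is a Lie foliation modeled on the vector group $\mfg$. By Fedida's theorem~\cite[Chapter~4]{Mo}, its basic forms are the forms on $\mfg$ invariant under the period group $\Lambda$ of $\vartheta_0$. The group $\Lambda$ spans $\mfg$, since an exact $1$-form on $N$ has a zero. Averaging over the torus $\mfg/\overline\Lambda$ gives $H^\bullet(N,\G_0)=\bigwedge\mfg^*$.
\end{proof}

\subsection{A common model}

\begin{lemma}\label{lem:model}
For $i=0$ and for all large $i$, the algebra $H^\bullet(M,\F_i)$ is isomorphic to the cohomology of a Koszul extension of $\Omega_K(W)$ of rank $k$.
\end{lemma}

\begin{proof}
Given a vector field $\zeta$ on $W$, lift it to $Q$ by taking at each point the vector $X_{i,v}$ projecting to $\zeta$ for which $|v|$ is minimal. The function $v$ so defined is basic, so the flow of the lift preserves $\G_i$. Hence $\pi_i$ is locally trivial as a bundle of foliated manifolds: over a ball $D\subset W$ it is $D\times N_i$, with leaves $\{\text{point}\}\times\text{leaf}$. The basic cohomology of this product is $H^\bullet(N_i,\G_i)$. Partitions of unity on $W$ pull back to basic functions. So the Mayer--Vietoris argument and the Leray spectral sequence~\cite{BT} apply to the basic forms of $\G_i$.

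The space $H^1(N_i,\G_i)$ injects into $H^1(N_i)$, so its monodromy is trivial by Lemma~\ref{lem:top}. Invariant classes of degree one are transgressive. Thus there are basic $1$-forms $y_1,\dots,y_k$ on $Q$ which represent a basis of $H^1(N_i,\G_i)$ and satisfy $dy_j=\pi_i^*\eta_j$ with $\eta_j\in\Omega^2(W)$. Since $K$ is connected, averaging does not change the classes on the fibers. So we may assume that $y_j$ and $\eta_j$ are $K$-invariant. For $X\in\mfk$, the form $d\iota_Xy_j=-\pi_i^*\iota_X\eta_j$ vanishes on the fibers. Hence $\iota_Xy_j=\pi_i^*\mu_j(X)$ for a function $\mu_j(X)$ on $W$.

These formulas define a differential, a $K$-action and contractions on the source of the natural map
\[
\Omega(W)\otimes\textstyle\bigwedge(y_1,\dots,y_k)\longrightarrow\Omega(Q,\G_i)\;,
\]
and the map respects them. By Lemma~\ref{lem:fiber}, it is a quasi-isomorphism over each ball in $W$. By the Mayer--Vietoris argument it is a quasi-isomorphism over $W$. So it induces a quasi-isomorphism of Cartan complexes. The Cartan complex of the source is the Koszul extension of $\Omega_K(W)$ with $e_j=\eta_j-\mu_j$. The target contains a connection, namely the $\mfk$-component of $\theta_i$. By Cartan's theorem, its Cartan complex is quasi-isomorphic to $\Omega(M,\F_i)$.
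\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:betti} in case (b)]
Neither $\Omega_K(W)$ nor $k$ depends on $i$. By Theorem~\ref{thm:hodge}, each $H^\bullet(M,\F_i)$ is a Lefschetz algebra. So Lemma~\ref{lem:model} and Proposition~\ref{prop:koszul} give the result.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{A family whose basic Hodge numbers jump}\label{sec:ex}

We deform a fibration over an elliptic curve so that the holonomy acquires a small rotation. The manifold is a fiber sum along two tori. Surgery was used earlier by Meigniez~\cite{Me} to construct families of solvable Lie foliations; see also~\cite{No2}.

\subsection{The manifold}
Let $E=\CC/(\ZZ+\I\,\ZZ)$, with coordinate $z=x+\I\,y$. Let $\Sigma$ be a closed oriented surface of genus two. Choose annuli $A_+,A_-\subset\Sigma$ with disjoint closures whose core curves are linearly independent in homology. Give each of them coordinates $(u,v)\in\RR/\ZZ\times(-1,1)$. After shrinking the annuli and rescaling $v$, de Rham's theorem provides a closed complex $1$-form $\gamma_0$ on $\Sigma$ with
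\[
\gamma_0=du\ \text{ on }A_+\;,\qquad\gamma_0=-\I\,du\ \text{ on }A_-\;.
\]
In $E\times\Sigma$ consider the disjoint tori
\[
T_+=\{u=x,\ v=0\}\subset E\times A_+\;,\qquad T_-=\{u=y,\ v=0\}\subset E\times A_-\;.
\]
Put $w=(u-x)+\I\,v$ near $T_+$ and $w=(u-y)+\I\,v$ near $T_-$. Then $(z,w)$ identifies a neighborhood $U_\pm$ of $T_\pm$ with $E\times\{|w|<1/4\}$.

The closed form $\gamma_0+\I\,dy$ equals $dz+d(\operatorname{Re}w)$ on $U_+$ and $-\I\,d(\operatorname{Re}w)$ on $U_-$. Subtracting the differential of a suitable function, we obtain a closed complex $1$-form $\gamma$ on $E\times\Sigma$ such that
\begin{equation}\label{eq:gamma}
\gamma=dz\ \text{ on }U_+\;,\qquad\gamma=0\ \text{ on }U_-\;.
\end{equation}

Let $M'$ be the connected open manifold obtained by removing $\{|w|\leq1/16\}$ from both $U_+$ and $U_-$. Identify its two collars $U_\pm\cap M'$ by $(z,w)\mapsto(z,1/(64w))$. The result is a closed $4$-manifold $M$. The map $z\colon M\to E$ is a fiber bundle whose fibers have genus three.

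\subsection{The foliations}
For real $s$ near $0$, consider the closed form
\[
\vartheta_s=dz+(e^{\I s}-1)\,\gamma
\]
on $M'$. It is the restriction of a form on the compact manifold $E\times\Sigma$ which is close to $dz$. So its real and imaginary parts are pointwise independent, and its local primitives are submersions to $\CC$. By \eqref{eq:gamma},
\begin{equation}\label{eq:collar}
\vartheta_s=e^{\I s}dz\ \text{ on }U_+\cap M'\;,\qquad\vartheta_s=dz\ \text{ on }U_-\cap M'\;.
\end{equation}
On $M$, any two of these primitives therefore differ locally by an orientation preserving Euclidean motion of $\CC$. They define a transversely K\"ahler foliation $\F_s$ of $M$ by surfaces. Its transverse metric $|\vartheta_s|^2$ and K\"ahler form $\omega_s=\frac{\I}{2}\vartheta_s\wedge\overline{\vartheta_s}$ are defined on all of $M$ and depend smoothly on $s$.

\begin{thm}\label{thm:example}
For all $s$ near $0$, the foliation $\F_s$ is homologically orientable, and
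\[
h^{1,0}(M,\F_s)=\begin{cases}1&\text{if }s=0\;,\\0&\text{if }s\neq0\;.\end{cases}
\]
The same holds for the foliations of $M\times(S^1)^{d-2}\times\CC P^{n-1}$, where $d\ge2$ and $n\ge1$, whose leaves are $L\times(S^1)^{d-2}\times\{\text{point}\}$ with $L$ a leaf of $\F_s$.
\end{thm}

\begin{proof}
By \eqref{eq:collar}, the integral of $\omega_s$ over the torus $E\times\{w=1/8\}$ in the collar is $1$. So $\omega_s$ is not exact on $M$, and $H^2(M,\F_s)\neq0$.

An element of $H^{1,0}(M,\F_s)$ is a basic holomorphic $1$-form. On $M'$ it equals $f\vartheta_s$, where $f$ is basic and transversely holomorphic. By \eqref{eq:collar}, the function $|f|$ descends to $M$, so it attains its maximum. The maximum principle in the transverse charts shows that $|f|$ is constant. Hence $f$ is locally constant, and so it is constant on $M'$. Again by \eqref{eq:collar}, a constant multiple $f\vartheta_s$ descends to $M$ if and only if $fe^{\I s}=f$. This gives the formula.

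For the products, add the Fubini--Study form to $\omega_s$. The $n$-th power of the resulting transverse K\"ahler form has nonzero integral over the product of the above torus with $\CC P^{n-1}$. So these foliations are homologically orientable. A basic holomorphic $1$-form restricts to zero on each copy of $\CC P^{n-1}$. Thus it again has the form $f\vartheta_s$, and the same argument applies.
\end{proof}

Rescaling the parameter gives the theorem of Section~\ref{sec:intrononrig}.

\begin{rem*}
By Theorem~\ref{thm:hodge}, the basic Betti numbers of $(M,\F_s)$ change from $(1,2,1)$ to $(1,0,1)$. So even the basic Euler characteristic is not invariant in this family. For small $s\neq0$, the holonomy group contains the translations by $(e^{\I s}-1)^j(\ZZ+\I\,\ZZ)$ for all $j\geq0$. Its closure therefore contains all translations of $\CC$. The rotation by $e^{\I s}$ acts nontrivially on these, so $\F_s$ is not a Killing foliation.
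\end{rem*}

\end{document}
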